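\documentclass[letterpaper,11pt]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{mathrsfs,amsmath,amsthm,amssymb}
\usepackage[all,cmtip]{xy}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{step}{Step}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\BigCone}{Big}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\ord}{ord}

\title[On restricting divisors to nef subvarieties]{On restricting pseudoeffective divisors to nef subvarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
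Lau proved that a pseudoeffective (resp.\ big) divisor on a projective variety stays pseudoeffective (resp.\ big) on any nef subvariety. In this paper, we give a short proof of his theorem, with no hypothesis on singularities. We construct sections on the subvariety directly, by lifting cohomology classes from one fiber of an exceptional divisor. The argument starts from the definition of $q$-ampleness, uses only textbook algebraic geometry, and works over any field.
\end{abstract}

\maketitle

\section{Introduction}

Serre's vanishing theorem suggests a way to measure the positivity of a line bundle that is not ample: one calls it \textit{$q$-ample} if its high powers kill the cohomology of coherent sheaves in degrees above $q$. The theory of such line bundles was developed by Demailly--Peternell--Schneider \cite{DPS} and Totaro \cite{Totaro}. Ottem \cite{Ottem} used it to define ample subschemes of any codimension, through the partial ampleness of the exceptional divisor of the blowup.

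Lau \cite{Lau} then introduced \textit{nef} subvarieties (Definition \ref{def: nef}). In characteristic zero, an l.c.i.\ subvariety is nef exactly when its normal bundle is nef, but the definition allows arbitrary singularities. The main theorem of his paper, on which his study of the weakly movable cone is based, is the following.

\begin{theorem}[{\cite[Theorems 1.3 and 6.1]{Lau}}]\label{thm: main}
Let $X$ be a projective variety and let $\iota:Y\hookrightarrow X$ be a nef subvariety. Then the restriction map $\iota^*:\N^1(X)_{\mathbf R}\to \N^1(Y)_{\mathbf R}$ satisfies
\[
\iota^*\overline{\Eff}^1(X)\subseteq\overline{\Eff}^1(Y)
\qquad\text{and}\qquad
\iota^*\BigCone(X)\subseteq\BigCone(Y).
\]
\end{theorem}

The case of a curve with nef normal sheaf goes back to \cite[Theorem 4.1]{DPS}. The only proof of the general case that we know of is Lau's. He uses Totaro's description of the $(\dim X-1)$-ample cone \cite[Theorem 9.1]{Totaro} to turn the contrapositive into a vanishing statement. A spectral sequence moves this statement to the blowup \cite[Lemma 4.9]{Lau}. There it is deduced from a pullback theorem for $q$-ample divisors and a Fujita-type vanishing theorem \cite[Propositions 2.8 and 3.11]{Lau}. These two results depend on the finite criterion for $q$-ampleness and on the openness and subadditivity of the $q$-ample cones \cite[Theorems 6.3 and 8.3]{Totaro}, and so on Koszul resolutions of the diagonal and reduction modulo $p$. The sequel \cite{Lau2} treats numerical dimension with the same tools.

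Our proof uses none of these results. It has two parts. First, an effective divisor containing $Y$ has a nonzero leading term along a suitable exceptional component $F$ of the normalized blowup. This term gives a map from a partially ample line bundle on $F$ to the pullback of a line bundle $\mathscr L$ on $Y$. Second, such a map forces $\mathscr L$ to be pseudoeffective (Proposition \ref{prop: descent}). This part needs the vanishing of one cohomology group for the twists of one fixed sheaf, which is what the definition of $q$-ampleness provides. No uniform vanishing theorem is required.

Several of the ideas are borrowed. Expanding a section along an l.c.i.\ subvariety is classical; see for instance \cite[Section 2]{Ottem2}. Our choice of $F$ comes from Rees's formula for the asymptotic order of a function along an ideal \cite[Chapter 10]{HS}. The bound on fiber dimensions in Step \ref{step: onto} is the argument of \cite[Proposition 3.4]{Ottem} and \cite[Proposition 4.6]{Lau}, which we repeat. The main change from Lau's approach is Proposition \ref{prop: descent}. It takes the familiar method of generating a direct image by lifting sections from a fiber, and applies it to the top cohomology of the fiber.

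We work over an arbitrary field $k$, whereas \cite{Lau} assumes characteristic zero. Varieties are integral, but need not be normal.

\section{\texorpdfstring{$q$}{q}-ample divisors and nef subvarieties}

This section contains the definitions, which are those of \cite{Lau}, and two elementary facts.

Divisors are Cartier, and $\mathbf Q$- and $\mathbf R$-divisors are linear combinations of Cartier divisors. Restrictions are taken at the level of line bundles. The pseudoeffective cone $\overline{\Eff}^1(X)$ is the closed convex cone in $\N^1(X)_{\mathbf R}$ spanned by effective divisors. A class is big if and only if it is the sum of an ample class and a pseudoeffective class. We use freely that ordinary ampleness is an open condition on the numerical class \cite[Section 1.3]{Laz}.

\begin{definition}[$q$-ampleness \cite{DPS}, \cite{Totaro}]\label{def: q-ample}
A line bundle $\mathscr M$ on a projective scheme $V$ is \textit{$q$-ample} if every coherent sheaf $\mathscr F$ on $V$ satisfies
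\[
H^i(V,\mathscr F\otimes\mathscr M^{\otimes m})=0\qquad\text{for }i>q\text{ and }m\gg0.
\]
An $\mathbf R$-divisor is \textit{$q$-ample} if it is numerically equivalent to $cM+A$, where $c>0$, the line bundle $\mathscr O_V(M)$ is $q$-ample, and $A$ is an ample $\mathbf R$-divisor.
\end{definition}

\begin{definition}[Nef subvariety {\cite[Definition 4.4]{Lau}}]\label{def: nef}
Let $Y$ be a closed subvariety of codimension $r$ in a projective variety $X$. Let $E\subset\Bl_YX$ be the exceptional divisor and $A$ an ample divisor on $E$. Then $Y$ is \textit{nef} if the $\mathbf R$-divisor $E|_E+\epsilon A$ is $(r-1)$-ample for all sufficiently small $\epsilon>0$.
\end{definition}

\begin{remark}
We never need to know that the two halves of Definition \ref{def: q-ample} agree on integral divisors. If one instead defines nefness by asking that the line bundles $\mathscr O_E(mE+A)$ be $(r-1)$-ample for $m\gg0$, as in \cite{Lau2}, then Definition \ref{def: nef} holds, because
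$E|_E+\epsilon A=\frac1m(mE|_E+A)+(\epsilon-\frac1m)A$.
\end{remark}

\begin{lemma}[{cf.\ \cite[Proposition 2.3 and Lemma 2.4]{Ottem}}]\label{lemma: basic}
Let $V$ be a nonempty projective scheme of dimension $d$ over a field.
\begin{enumerate}
\item\label{item: finite} If $g:V'\to V$ is finite and $\mathscr M$ is a $q$-ample line bundle on $V$, then $g^*\mathscr M$ is $q$-ample.
\item\label{item: top} If $\mathscr O_V(1)$ is ample, then $H^d\bigl(V,\mathscr O_V(-l)\bigr)\neq0$ for all $l\gg0$. In particular, $\mathscr O_V(-1)$ can be $q$-ample only if $d\leq q$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (\ref{item: finite}), we have $H^i(V',\mathscr F\otimes g^*\mathscr M^{\otimes m})=H^i(V,g_*\mathscr F\otimes\mathscr M^{\otimes m})$. The group in (\ref{item: top}) is dual to $H^0\bigl(V,\omega_V(l)\bigr)$, where $\omega_V\neq0$ is the dualizing sheaf \cite[Proposition III.7.5]{AG}, and $\omega_V(l)$ is globally generated for $l\gg0$.
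\end{proof}

\section{Descent of positivity from a \texorpdfstring{$q$}{q}-ample line bundle}

In this section, we show that a $q$-ample line bundle passes positivity down along a morphism of relative dimension $q$.

\begin{proposition}[Descent]\label{prop: descent}
Let $f:F\to Y$ be a surjective morphism of projective varieties and set $q=\dim F-\dim Y$. Let $\mathscr M$ be a $q$-ample line bundle on $F$ and $\mathscr L$ a line bundle on $Y$. If there is a nonzero map $s:\mathscr M\to f^*\mathscr L$, then $\mathscr L$ is pseudoeffective.
\end{proposition}

\begin{proof}
Fix a sufficiently negative power $\mathscr G$ of an ample line bundle on $F$. By Lemma \ref{lemma: basic}(\ref{item: top}), applied to the generic fiber, the coherent sheaf $\mathscr R:=R^qf_*\mathscr G$ has positive rank. Choose a closed point $y\in Y$, with scheme-theoretic fiber $Z$, such that
\begin{enumerate}
\item[(a)] $\mathscr R$ is locally free near $y$, and $\mathscr R\otimes k(y)\to H^q(Z,\mathscr G|_Z)$ is an isomorphism;
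\item[(b)] $\dim Z=q$, and the zero locus of $s|_Z$ has dimension less than $q$ (it is empty if $q=0$).
\end{enumerate}
Both conditions hold on a dense open subset of $Y$. For (a), this is generic flatness and base change \cite[III.12.8 and III.12.9]{AG}. For (b), it is the theorem on fiber dimensions, since the zero locus of $s$ is a proper closed subset of $F$.

For $m\geq1$, consider the square
\[
\xymatrix{
H^q(F,\mathscr G\otimes\mathscr M^{\otimes m})\ar[r]\ar[d]_{\alpha}
& H^0(Y,\mathscr R\otimes\mathscr L^{\otimes m})\ar[d]^{\mathrm{ev}_y}\\
H^q\bigl(Z,(\mathscr G\otimes\mathscr M^{\otimes m})|_Z\bigr)\ar[r]^-{\beta}
& H^q\bigl(Z,(\mathscr G\otimes f^*\mathscr L^{\otimes m})|_Z\bigr).
}
\]
The top arrow is multiplication by $s^m$, followed by the natural map $H^q(F,-)\to H^0(Y,R^qf_*(-))$ and the projection formula. The arrow $\beta$ is multiplication by $s^m|_Z$. The vertical arrows restrict classes to $Z$, so the square commutes. By (a), the lower right corner is the fiber of $\mathscr R\otimes\mathscr L^{\otimes m}$ at $y$, and $\mathrm{ev}_y$ is evaluation at $y$.

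The map $\alpha$ is onto for $m\gg0$, since $H^{q+1}(F,\mathscr I_Z\otimes\mathscr G\otimes\mathscr M^{\otimes m})=0$ by $q$-ampleness. The map $\beta$ is onto for every $m$: by (b), the functor $H^q(Z,-)$ is right exact, and it kills the cokernel of $s^m|_Z$, whose support has dimension less than $q$. Hence $\mathrm{ev}_y$ is onto for $m\gg0$.

Finally, fix a line bundle $\mathscr H$ on $Y$ such that $\mathscr R^\vee\otimes\mathscr H$ is globally generated. As $\mathscr R$ is locally free and nonzero near $y$, some map $\mathscr R\to\mathscr H$ is onto at $y$. Therefore $\mathscr H\otimes\mathscr L^{\otimes m}$ has a section that does not vanish at $y$, for all $m\gg0$. The class $[\mathscr L]=\lim_m\frac1m[\mathscr H\otimes\mathscr L^{\otimes m}]$ is thus pseudoeffective.
\end{proof}

\section{Proof of the restriction theorem}

We now apply Proposition \ref{prop: descent} to one exceptional component of the normalized blowup.

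\begin{proof}[Proof of Theorem \ref{thm: main}]
Ample classes restrict to ample classes, so the second inclusion follows from the first. Since $\iota^*$ is linear and continuous, it is enough to show that $D|_Y$ is pseudoeffective for every effective Cartier divisor $D$ on $X$. This is clear unless $Y\subseteq\Supp D$, which we now assume. Let $n=\dim X$ and let $r\geq1$ be the codimension of $Y$.

\begin{step}\label{step: component}
Choose an exceptional component.
\end{step}

Let $X'$ be the normalization of $\Bl_YX$, with its map $\pi:X'\to X$, and let $E'$ be the pullback of $E$ to $X'$. Among the prime components of $E'$, choose $F$ so that the positive rational number
\[
t:=\frac{\ord_F(\pi^*D)}{\ord_F(E')}
\]
is smallest. Then $\pi^*D-tE'$ has nonnegative order along every prime divisor of $X'$, and order zero along $F$. As $X'$ is normal, a positive multiple of it is an effective Cartier divisor not containing $F$. Hence
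\[
\Delta:=(\pi^*D-tE')|_F
\]
is an effective $\mathbf Q$-divisor on $F$. Write $f:F\to Y$ for the morphism induced by $\pi$.

\begin{step}\label{step: nef}
Use the nefness of $Y$.
\end{step}

Since $-E'$ is $\pi$-ample, we may fix a divisor $H$ on $X$ such that $P:=(\pi^*H-E')|_F$ is ample. Let $A_F$ be the pullback, under the finite map $F\to E$, of the divisor $A$ in Definition \ref{def: nef}. Given a rational number $\delta>0$, write
\[
(E'+\delta\pi^*H)|_F=(1+\delta)(E'|_F+\epsilon A_F)+\bigl(\delta P-(1+\delta)\epsilon A_F\bigr).
\]
For small $\epsilon>0$, the second summand is ample, and the first is $(r-1)$-ample by nefness and Lemma \ref{lemma: basic}(\ref{item: finite}). By Definition \ref{def: q-ample}, there are then an $(r-1)$-ample line bundle $\mathscr O_F(M)$ and a number $c>0$ such that
\[
B:=(E'+\delta\pi^*H)|_F-cM
\]
is ample. As ampleness is open, we may take $c$ to be rational.

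\begin{step}\label{step: onto}
Show that $f$ is surjective.
\end{step}

We have $-cM=B+P-(1+\delta)f^*(H|_Y)$. So on each fiber of $f$ over a closed point, $\mathscr O(-M)$ is ample while $\mathscr O(M)$ is $(r-1)$-ample. By Lemma \ref{lemma: basic}(\ref{item: top}), these fibers have dimension at most $r-1$. Thus
\[
\dim f(F)\geq(n-1)-(r-1)=\dim Y,
\]
and $f$ is surjective, with $\dim F-\dim Y=r-1$.

\begin{step}
Descend to $Y$.
\end{step}

The definitions of $\Delta$ and $B$ give
\[
f^*\bigl((D+t\delta H)|_Y\bigr)-tcM=\Delta+tB.
\]
The right hand side is the sum of an effective and an ample $\mathbf Q$-divisor, so a sufficiently divisible multiple of it has a nonzero section. For a suitable positive integer $N$, we therefore have a nonzero map of line bundles
\[
\mathscr O_F(M)^{\otimes Ntc}\longrightarrow f^*\mathscr O_Y\bigl(N(D+t\delta H)\bigr),
\]
whose source is $(r-1)$-ample. Proposition \ref{prop: descent}, with $q=r-1$, shows that $(D+t\delta H)|_Y$ is pseudoeffective. Neither $t$ nor $H$ depends on $\delta$. Letting $\delta\to0$, we conclude that $D|_Y$ is pseudoeffective.
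\end{proof}

\begin{remark}
The smooth case explains why top cohomology appears. Suppose that $X$ and $Y$ are smooth, in characteristic zero, and let $\mathscr N$ be the normal bundle. Then $F=E$, the number $t$ is the multiplicity of $D$ along $Y$, and $\Delta$ is cut out by the leading term $\Sym^t\mathscr N\to\mathscr O_Y(D)$ of an equation of $D$. As in \cite[Proposition 4.1]{Ottem}, the symmetric powers of $\mathscr N$ are recovered from $E$ by
\[
R^{r-1}f_*\mathscr O_E\bigl((m+r)E\bigr)\cong\Sym^m\mathscr N\otimes\det\mathscr N.
\]
Proposition \ref{prop: descent} works with such direct images, which still make sense when there is no normal bundle.
\end{remark}

\end{document}
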